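\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\typ}{type}
\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\Gr}{group}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{On the type of nearly Gorenstein affine semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study nearly Gorenstein simplicial affine semigroup rings of dimension $d\geq2$ beyond codimension three. For $d\geq4$ and codimension less than $\binom{d+1}{2}$, we show that such a ring is either Gorenstein or a second Veronese ring, so that its type is $1$ or $d$. We also classify the non-Gorenstein ones of dimension three and codimension at most four. Then, for every $d\geq2$, we construct nearly Gorenstein simplicial affine semigroup rings of dimension $d$, fixed codimension, and arbitrarily large type.
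\end{abstract}

\maketitle

\section*{Introduction}

Let $R$ be a Cohen-Macaulay positively graded algebra over a field $\KK$, with canonical module $\omega_R$. The images of the homomorphisms $\omega_R\to R$ generate an ideal $\tr(\omega_R)$, which defines the non-Gorenstein locus of $R$. Following Herzog, Hibi, and Stamate \cite{HHS}, $R$ is called nearly Gorenstein when this ideal contains the homogeneous maximal ideal. Since Gorenstein rings are those of type one, it is natural to ask how large the type of a nearly Gorenstein ring can be.

For numerical semigroup rings, Stamate \cite[Question 3.7]{St} asked for a bound in terms of the embedding dimension. Moscariello and Strazzanti proved that the type is at most $3$ in codimension three \cite{MS1} and that it is bounded in codimension four \cite{MS2}. Miyashita and Ozaki \cite{MO} asked whether the type of a nearly Gorenstein ring is at most its codimension, and proved this for level domains.

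Here we consider simplicial affine semigroups $S$ of dimension $d\geq2$ and codimension $r=\edim(S)-d$. The closest earlier work is that of Jafari, Strazzanti, and Zarzuela Armengou \cite{JSZ}. Their main result, \cite[Theorem 3.9]{JSZ}, says that $d\leq\typ(S)\leq3$ when $r=3$ and $S$ is nearly Gorenstein but not Gorenstein. In arbitrary codimension they give a linear lower bound for $r$ in terms of $d$, see \cite[Proposition 2.7]{JSZ}.

We extend their theorem and show that it has a limit. First, if $d\geq4$ and $r<\binom{d+1}{2}$, then the only nearly Gorenstein semigroup that is not Gorenstein is the second Veronese semigroup, with $d$ odd and type $d$. If $d=3$ and $r\leq4$, there are exactly two such semigroups, of types $3$ and $4$. It follows that, for $d\geq3$, the least codimension of a nearly Gorenstein, non-Gorenstein simplicial semigroup is $\binom d2$ for odd $d$ and $\binom{d+1}{2}$ for even $d$. Second, no function of $d$ and $r$ bounds the type: for every $d\geq2$ there is a codimension in which the type of nearly Gorenstein simplicial semigroups is unbounded. So the analogue of Stamate's question has a negative answer in every dimension $d\geq2$. We do not determine the first codimension in which this happens.

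The paper is organized as follows. In Section 1 we describe how the canonical module meets the faces of the cone of $S$. Section 2 contains the classification, see Theorem \ref{small} and Corollary \ref{least}. In Section 3 we study a partition of a lattice into cones. It is used in Section 4 to build the semigroups of large type, see Theorem \ref{large}.

\section{The canonical module and the extremal rays}

Let $S\subseteq\NN^d$ be a simplicial affine semigroup of dimension $d\geq2$, let $a_1,\dots,a_d$ be the smallest non-zero elements of $S$ on its extremal rays, and put $M=S\setminus\{0\}$. We say that $s\in S$ \emph{divides} $s'$ if $s'-s\in S$. We use the following known facts.

The ring $\KK[S]$ is Cohen-Macaulay if and only if each coset of $\sum_i\ZZ a_i$ in $\Gr(S)$ meets $S$ in a translate of $\sum_i\NN a_i$, see \cite[Theorem 1.5 and Corollary 1.6]{RG}. Assume that this holds. Let $G_i$ be the set of $x\in\Gr(S)$ such that $x+s\in S$ for some $s\in S$ on the facet not containing $a_i$. By \cite[Theorem 3.8]{GSW}, the canonical module is spanned by the monomials with exponents in
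\begin{equation}\label{omega}
\omega_S=\{x\in\Gr(S)\ ;\ -x\notin G_i\text{ for }i=1,\dots,d\}.
\end{equation}
The type of $S$ is the number of minimal generators of the $S$-ideal $\omega_S$. Put $\omega_S^{-1}=\{z\ ;\ z+\omega_S\subseteq S\}$. By \cite[Lemma 1.1]{HHS}, $S$ is nearly Gorenstein if and only if $M\subseteq\omega_S+\omega_S^{-1}$, and it is Gorenstein if and only if $\omega_S+\omega_S^{-1}=S$.

If $Z$ is a translate of $S$, $\omega_S$, or $\omega_S^{-1}$, and $i\neq j$, then
\begin{equation}\label{reg}
x+ka_i\in Z\ \text{ and }\ x+la_j\in Z\ \text{ with }k,l\in\NN\quad\Longrightarrow\quad x\in Z.
\end{equation}
For $S$ this follows from the Cohen-Macaulay criterion, and the case of $\omega_S^{-1}$ is a consequence. For $\omega_S$ it holds because $G_t$ is stable under adding $\pm a_i$ when $i\neq t$.

In the rest of this section and in the next one, $S$ is nearly Gorenstein and not Gorenstein. Coordinates and supports refer to the basis $a_1,\dots,a_d$ of $\QQ^d$. Thus an element of $M$ on a coordinate axis has its non-zero coordinate at least $1$.

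\begin{lemma}\label{AB}
There is $t\in\QQ^d$ such that $A=\omega_S^{-1}-t$ and $B=\omega_S+t$ are contained in $\QQ_{\geq0}^d$ and have minimal generators
\[
x_i=\alpha_ia_i\in A,\qquad y_i=\beta_ia_i\in B\qquad(i=1,\dots,d),
\]
where $0<\alpha_i,\beta_i<1$ and $\alpha_i+\beta_i=1$. Moreover, $A+B=M$.
\end{lemma}

\begin{proof}
Write $a_i=x_i+y_i$ with $x_i\in\omega_S^{-1}$ and $y_i\in\omega_S$. These are minimal generators because $a_i$ is. The elements $x_i+y_j$ and $x_j+y_i$ of $M$ have sum $a_i+a_j$, so they are supported in $\{i,j\}$. Then so is $y_i-y_j=a_i-(x_i+y_j)$. Hence, for each $l$, all the $y_j$ with $j\neq l$ have the same $l$-th coordinate. After a translation we may assume that $y_j$, and so $x_j$, lies on the $j$-th axis for every $j$. Since $A+y_j$ and $B+x_j$ are contained in $S$ for all $j$ and $d\geq2$, the sets $A$ and $B$ have non-negative coordinates.

Suppose that $\alpha_i=0$, so that $0\in A$. For every $j$ we get $y_j\in M$, hence $y_j=a_j$. Now \eqref{reg} gives $0\in B$, and so $0\in M$, a contradiction. In the same way $\beta_i\neq0$.
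\end{proof}

We set $u_{ij}=x_i+y_j\in M$. Notice that every minimal generator of $S$ is the sum of a minimal generator of $A$ and one of $B$. The first part of the next lemma is a form of \cite[Lemma 2.11(1)]{JSZ}.

\begin{lemma}\label{wit}
Let $\xi$ be a minimal generator of $B$.
\begin{enumerate}
\item No element of $M$ divides two of the elements $\xi+x_1,\dots,\xi+x_d$.
\item If $\xi\notin\{y_1,\dots,y_d\}$, then $\xi+x_j$ is not divisible by $a_j$, nor by an element of $y_i+A$ with $i\neq j$.
\end{enumerate}
The same statements hold with $A$ and $B$ exchanged.
\end{lemma}

\begin{proof}
(1) If $s\in M$ divides $\xi+x_i$, then $\xi-s+a_i=(\xi+x_i-s)+y_i\in B$. If this happens for two indices, then $\xi-s\in B$ by \eqref{reg}, a contradiction.

(2) If $a_j$ divides $\xi+x_j$, then $\xi-y_j\in S$, so $\xi=y_j$. Suppose that $\xi+x_j=y_i+z$ with $z\in A$ and $i\neq j$. Then $\xi-y_i+a_j=z+y_j$ and $\xi-y_i+a_i=\xi+x_i$ are in $S$. By \eqref{reg} we get $\xi-y_i\in S$, so $\xi=y_i$.
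\end{proof}

For $i\neq j$, let $P_{ij}$ be the set of minimal generators of $S$ with support $\{i,j\}$.

\begin{lemma}\label{face}
Every $P_{ij}$ is non-empty, and so $r\geq\binom d2$. If $P_{ij}=\{p\}$, then $p=(a_i+a_j)/n$ for an integer $n\geq2$, and $p\in\{u_{ij},u_{ji}\}$.
\end{lemma}

\begin{proof}
The coordinates of $u_{ij}$ and $u_{ji}$ are smaller than $1$, so both are sums of elements of $P_{ij}$. If $P_{ij}=\{p\}$, they are multiples of $p$ with sum $a_i+a_j$. Thus $np=a_i+a_j$ for some $n\geq2$, and $\alpha_i,\beta_i\geq1/n$.

Write $p=z+\xi$ with $z\in A$ and $\xi\in B$. The elements $z+y_i$ and $\xi+x_i$ of $M$ have sum $p+a_i$. Looking at the $j$-th coordinate, one of them is divisible by $p$ and the other lies on the $i$-th axis. The latter must then be $a_i$, so $z=x_i$ or $\xi=y_i$. In the first case $\alpha_i=1/n$ and $p=u_{ij}$. In the second case $\beta_i=1/n$ and $p=u_{ji}$.
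\end{proof}

\section{Nearly Gorenstein semigroups with small codimension}

For integers $n,w_1,\dots,w_d$, put
\[
\mathcal V(n;w_1,\dots,w_d)=\Big\{x\in\NN^d\ ;\ \sum_i w_ix_i\equiv0\pmod n\Big\}.
\]
This semigroup is normal. By \eqref{omega}, its canonical ideal is a translate of the set of $x\in\NN^d$ with $\sum_iw_ix_i\equiv-\sum_iw_i\pmod n$. We call $\mathcal V(2;1,\dots,1)$ the \emph{second Veronese semigroup}. It is Gorenstein exactly when $d$ is even.

We measure the distance from the bound of Lemma \ref{face} by
\begin{equation}\label{delta}
\delta=r-\binom d2=\sum_{i<j}(|P_{ij}|-1)+\delta',
\end{equation}
where $\delta'$ counts the minimal generators that are neither an $a_i$ nor in some $P_{ij}$.

\begin{proposition}\label{half}
If $\alpha_i=1/2$ for at least two indices $i$, then either $S$ is isomorphic to the second Veronese semigroup or $\delta\geq d$.
\end{proposition}

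\begin{proof}
Let $i$ be one of these indices. For $\xi,\xi'\in B$ we have $\xi+\xi'+a_i=(\xi+x_i)+(\xi'+x_i)\in S$. For $z\in A$ we have $z+a_i=(z+y_i)+y_i\in B$. By \eqref{reg}, $A=B$. Then $2x_l,2y_l\in M$ for every $l$, which forces $x_l=y_l=a_l/2$. If $y_1,\dots,y_d$ generate $B$, then $M=B+B$ shows that $S$ is the second Veronese semigroup.

Otherwise, let $\xi$ be another minimal generator of $B$. For each $l$, choose a minimal generator $g_l$ of $S$ dividing $\xi+y_l$. By Lemma \ref{wit}, the $g_l$ are distinct and none of them has the form $y_i+y_j$, even with $i=j$. So it is enough to choose $\xi$ in such a way that every $P_{ij}$ has an element different from all the $g_l$.

If all the $y_i+y_j$ are minimal generators of $S$, any $\xi$ works. If not, we may assume that $y_1+y_2$ is a sum of two elements of $M$, hence of four elements of $B$. Among the elements of $B$ supported in $\{1,2\}$, let $\xi$ have the least sum of coordinates. This sum is at most $1/4$. So $\xi$ is a minimal generator of $B$ different from the $y_l$, and $2\xi\in P_{12}$. Moreover, $2\xi\neq g_l$, because $y_l-\xi\notin S$.

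Now let $i<j$ with $j\geq3$. As $g_l$ is supported in $\{1,2,l\}$, only $g_j$ can belong to $P_{ij}$. This settles the case $|P_{ij}|\geq2$. If $|P_{ij}|=1$, its element is $y_i+y_j$ by Lemma \ref{face}.
\end{proof}

Assume now that $\alpha_i=1/2$ for at most one index. Let $\Gamma$ be the graph on $\{1,\dots,d\}$ whose edges are the pairs with $|P_{ij}|=1$. By Lemma \ref{face}, the ends of an edge can be ordered so that $\alpha_i=\beta_j=1/n$ and $P_{ij}=\{x_i+y_j\}$, with $n\geq3$. Thus $\Gamma$ is bipartite, and $n$ is constant on its connected components.

\begin{lemma}\label{star}
Let $\alpha_i=1/n$ with $n\geq3$, and let $J$ be a set of neighbours of $i$ in $\Gamma$. Assume that no minimal generator of $S$ has support $\{i\}\cup J'$ with $J'\subseteq J$ and $|J'|\geq2$. Then the minimal generators supported in $J$ are exactly the sums of $n$ elements of $\{a_j/n\ ;\ j\in J\}$, repetitions allowed. The same holds if $\beta_i=1/n$.
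\end{lemma}

\begin{proof}
By symmetry we treat $\alpha_i=1/n$, so that $y_j=a_j/n$ for $j\in J$. Let $s=y_{j_1}+\dots+y_{j_n}$ with all $j_k\in J$, and fix $j\in J$. Both
\[
s+a_i=\sum_k(x_i+y_{j_k})\qquad\text{and}\qquad s+(n-1)a_j=\sum_k(x_j+y_{j_k})
\]
are in $S$. Hence $s\in S$ by \eqref{reg}.

Conversely, let $g\in M$ be supported in $J$, and write $g=z+\xi$ with $z\in A$ and $\xi\in B$. The $i$-th coordinates of $\xi+x_i$ and $z+y_i$ are $1/n$ and $(n-1)/n$. By hypothesis, their expressions as sums of minimal generators contain respectively $1$ and $n-1$ terms of the form $x_i+y_j$ with $j\in J$. Adding them, we see that $g$ is divisible by some $s$ as above. Since all these $s$ have sum of coordinates $1$, they are all minimal generators.
\end{proof}

We can now prove the classification.

\begin{theorem}\label{small}
Let $S$ be a nearly Gorenstein simplicial affine semigroup of dimension $d$ and codimension $r$ that is not Gorenstein.
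\begin{enumerate}
\item If $d\geq4$ and $r<\binom{d+1}{2}$, then $d$ is odd and $S$ is isomorphic to the second Veronese semigroup. In particular, $r=\binom d2$ and $\typ(S)=d$.
\item If $d=3$ and $r\leq4$, then either $S\cong\mathcal V(2;1,1,1)$ and $\typ(S)=r=3$, or $S\cong\mathcal V(3;2,1,1)$ and $\typ(S)=r=4$.
\end{enumerate}
\end{theorem}

\begin{proof}
In both cases $\delta<d$. The types and codimensions of the listed semigroups are computed in Example \ref{ex}. By Proposition \ref{half}, we may assume that $\alpha_i=1/2$ for at most one index. Then $\Gamma$ has at most $\lfloor d^2/4\rfloor$ edges, and each pair that is not an edge contributes at least $1$ to \eqref{delta}.

If $d\geq6$, this gives $\delta\geq d(d-2)/4\geq d$, a contradiction.

If $d=5$, then $\Gamma$ is the complete bipartite graph $K_{2,3}$ and $\delta'=0$. Lemma \ref{star}, applied to a vertex of degree three, gives a minimal generator whose support has three elements. This contradicts $\delta'=0$.

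Let $d=4$. Then $\Gamma$ is a star with three edges, a path with three edges, or a $4$-cycle. In the first two cases $\delta'=0$, and in the last one $\delta'\leq1$. The star is excluded as above. In the other cases we may assume that $\alpha_1=\alpha_2=\beta_3=\beta_4=1/n$. Lemma \ref{star} applies to $J=\{3,4\}$ for some $i\in\{1,2\}$, and to $J=\{1,2\}$ for some $i\in\{3,4\}$. Hence $|P_{12}|=|P_{34}|=n-1$. So $2(n-2)\leq\delta\leq3$, that is, $n=3$.

It follows that $S$ contains $S^\circ=\frac13\mathcal V(3;1,1,2,2)$, and that $S^\circ$ contains all the $u_{ij}$. At least seven of the $r\leq9$ non-extremal minimal generators of $S$ lie in $S^\circ$: four in $P_{12}\cup P_{34}$, and one for each edge. So at most two lie outside. Let $g=z+\xi$ be a minimal generator of $S$, with $z\in A$ and $\xi\in B$. By Lemma \ref{wit}(1), there are $i$ and $j$ with $\xi+x_i\in S^\circ$ and $z+y_j\in S^\circ$. Then $g+u_{ij}\in S^\circ$, and $g\in S^\circ$ because $S^\circ$ is normal. Thus $S=S^\circ$, which is Gorenstein, a contradiction.

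Finally, let $d=3$ and $\delta\leq1$. Then $\delta'=0$ and, after renumbering, the edges are $\{1,2\}$ and $\{1,3\}$, with $|P_{23}|=2$. Lemma \ref{star} gives $n=3$. The non-extremal minimal generators are
\[
\tfrac13(a_1+a_2),\quad\tfrac13(a_1+a_3),\quad\tfrac13(2a_2+a_3),\quad\tfrac13(a_2+2a_3),
\]
and so $S\cong\mathcal V(3;2,1,1)$.
\end{proof}

\begin{example}\label{ex}
Denote the unit vectors by $e_i$. In each of the following semigroups, every non-zero element is the sum of an element of the indicated canonical ideal and an element of opposite weight. So all of them are nearly Gorenstein; compare \cite{CS}.
\begin{enumerate}
\item For odd $d$, the second Veronese semigroup has $r=\binom d2$. Its canonical ideal is minimally generated by $e_1,\dots,e_d$.
\item The semigroup $\mathcal V(3;2,1,1)$ has $r=4$. Its canonical ideal is minimally generated by $e_1,2e_2,e_2+e_3,2e_3$.
\item For even $d$, the canonical ideal of $\mathcal V(4;1,1,2,\dots,2)$ is minimally generated by the $d+1$ vectors $2e_1,e_1+e_2,2e_2,e_3,\dots,e_d$. The minimal generators of the semigroup are their pairwise sums, and there are $\binom{d+2}{2}-1$ of these. Hence $r=\binom{d+1}{2}$.
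\end{enumerate}
\end{example}

\begin{corollary}\label{least}
Let $d\geq3$. The least codimension of a nearly Gorenstein, non-Gorenstein simplicial affine semigroup of dimension $d$ is $\binom d2$ if $d$ is odd and $\binom{d+1}{2}$ if $d$ is even.
\end{corollary}

\section{A checkerboard of cones}

This section is combinatorial, and its notation is independent of the previous one. We start from a tiling of $\ZZ^n$ by cubes arranged in shifted columns, as in the classical lattice cube tilings studied by Minkowski and Haj\'os. We colour it like a checkerboard, and we replace the black cubes by cones opening upwards and the white cubes by cones opening downwards.

Let $n,N,m,q$ be positive integers. For $l\in\ZZ^n$, write $|l|=\sum_il_i$. Call $l$ even or odd according to the parity of $|l|$, and let $D$ be the group of even vectors. We write $\one=(1,\dots,1)$ and compare vectors coordinatewise. In $\Lambda=\ZZ^n\times\ZZ$ consider the semigroup
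\[
C=\{(x,h)\ ;\ 0\leq x_i\leq h\text{ for all }i\},
\]
which is generated by the $2^n$ points $(\epsilon,1)$ with $\epsilon\in\{0,1\}^n$. We call $h$ the \emph{height} of $(x,h)$, and we write $z\preceq z'$ if $z'-z\in C$. With the convention $l_0=0$, define
\begin{gather*}
p(l)_i=Nl_i+\lfloor l_{i-1}/m\rfloor,\qquad \psi(s)=-q\lfloor s/(2m)\rfloor,\\
P(l)=(p(l),\psi(|l|)),\qquad W(l)=P(l)+((N-1)\one,2N-2).
\end{gather*}
The cubes $p(l)+\{0,\dots,N-1\}^n$ partition $\ZZ^n$. The index $\lambda(x)$ of the cube containing $x$ is given recursively by
\[
\lambda_i(x)=\Big\lfloor\frac{x_i-\lfloor\lambda_{i-1}(x)/m\rfloor}{N}\Big\rfloor,\qquad\lambda_0(x)=0.
\]
Put $\sigma(x)=|\lambda(x)|$.

\begin{lemma}\label{interval}
The function $\sigma$ is non-decreasing. If $y-x\in\ZZ\one$ and $s\in\ZZ$, then there is $l$ with $|l|=s$ and $y-(N-1)\one\leq p(l)\leq x$ if and only if $\sigma(y)\leq s\leq\sigma(x)$.
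\end{lemma}

\begin{proof}
Increase $x_i$ by one. Then $\lambda_j$ is unchanged for $j<i$, and $\lambda_i$ increases by $0$ or $1$. Each later $\lambda_j$ changes by $0$ or by the opposite of the change in $\lambda_{j-1}$. So $\sigma$ increases by $0$ or $1$. Similarly, induction on $j$ shows that $\lambda(x+\one)-\lambda(x)\in\{0,1\}^n$.

If $y\leq x$, the inequalities on $p(l)$ say that the cube of index $l$ meets the box with corners $y$ and $x$. On this box $\sigma$ takes exactly the values from $\sigma(y)$ to $\sigma(x)$. If $y\geq x$, they say that $\lambda(x)=\lambda(y)=l$. Since in this case $\lambda(y)\geq\lambda(x)$, the equality $\lambda(x)=\lambda(y)$ is equivalent to $\sigma(y)\leq\sigma(x)$.
\end{proof}

\begin{proposition}\label{partition}
The complement in $\Lambda$ of $\cB=\bigcup_{l\text{ even}}(P(l)+C)$ is $\bigcup_{l\text{ odd}}(W(l)-C)$.
\end{proposition}

\begin{proof}
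Fix $z=(x,h)$ and put $y^{(s)}=x+(N-1-h+\psi(s))\one$. For $|l|=s$ we have
\begin{align*}
P(l)\preceq z&\iff y^{(s)}-(N-1)\one\leq p(l)\leq x,\\
z\preceq W(l)&\iff x-(N-1)\one\leq p(l)\leq y^{(s)}.
\end{align*}
By Lemma \ref{interval}, $z\in\cB$ if and only if $\sigma(y^{(s)})\leq s\leq\sigma(x)$ for some even $s$. Likewise, $z$ is in the second union if and only if $\sigma(x)\leq s\leq\sigma(y^{(s)})$ for some odd $s$.

Let $s_0$ be the largest even integer not exceeding $\sigma(x)$. Since $\sigma(y^{(s)})$ is non-increasing in $s$, the two conditions are equivalent to $\sigma(y^{(s_0)})\leq s_0$ and $\sigma(y^{(s_0+1)})\geq s_0+1$, respectively. As $\psi(s_0)=\psi(s_0+1)$, exactly one of them holds.
\end{proof}

From now on we fix $d\geq2$ and choose the following integers, which depend only on $d$:
\begin{itemize}
\item a power of two $k\geq4$ with $2^{k-1}\geq d$, and $n=k+1$;
\item an odd integer $q\geq3$ that does not divide $d$;
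\item an even integer $m\geq3n$ with $m\equiv1\pmod q$.
\end{itemize}
The integer $N>1$ is arbitrary, subject to $N\equiv1\pmod q$. Put $Q=mN$.

For $l'\in D$ and all $l$, we have $P(l+ml')=P(l)+P(ml')$, where
\[
P(ml')=\big((Ql'_i+l'_{i-1})_i,\,-q|l'|/2\big).
\]
So $L=P(mD)$ is a subgroup of $\Lambda$, and $\cB+L=\cB$.

\begin{lemma}\label{v}
There is a surjective homomorphism $v\colon\Lambda\to\ZZ$ with kernel $L$ such that $v(x,h)\equiv2h\pmod q$. The image $H=v(C)$ is a numerical semigroup. There is an integer $F_0$, divisible by $q$, such that $u\in H$ if and only if $F_0-u\notin H$.
\end{lemma}

\begin{proof}
Define $v(x,h)=\sum_i\theta_ix_i+2Q^nh$, where
\[
\theta_i=q\big(Q^{n-1}-Q^{n-2}+\dots+(-1)^{n-i}Q^{i-1}\big)>0.
\]
With $\theta_{n+1}=0$ we have $Q\theta_i+\theta_{i+1}=qQ^n$ for all $i$, and so $v(L)=0$. The congruence holds because $Q\equiv1\pmod q$. Since $Q$ is even and prime to $q$, the integer $\theta_1$ is prime to $2Q^n$, so $v$ is surjective. The subgroups $L+\ZZ(0,1)\subseteq\ker v+\ZZ(0,1)$ both have index $2Q^n$ in $\Lambda$, and $v(0,1)\neq0$. Hence $\ker v=L$. The generators of $C$ have positive images, so $H$ is a numerical semigroup.

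Now apply Proposition \ref{partition} with $(Q,1)$ in place of $(N,m)$. This replaces $P(l)$ with $P(ml)$. It shows that the complement of $L+C$ is $f+L-C$, where
\[
f=P(me_n)+((Q-1)\one,2Q-2).
\]
We take $F_0=v(f)$. It is divisible by $q$ because $f$ has height $2Q-2$.
\end{proof}

For $z\in\Lambda$, put $\Sigma(z)=\{l\in D\ ;\ P(l)\preceq z\}$. Thus $\Sigma(z)\subseteq\Sigma(z')$ if $z\preceq z'$, and $\Sigma(z+P(ml'))=\Sigma(z)+ml'$ for $l'\in D$. For $l\in\{0,\dots,5\}^n$ we simply have $P(l)=(Nl,0)$. The next lemma says that in the region
\[
U=\{(x,h)\ ;\ h\leq x_i<6N\text{ for all }i\}
\]
only these cones matter. For $z=(x,h)$, set $B_j(z)=\{t\in\ZZ\ ;\ Nt\leq x_j\leq Nt+h\}$.

\begin{lemma}\label{local}
If $z\in U$, then $B_j(z)\subseteq\{0,\dots,5\}$ for all $j$, and $\Sigma(z)$ is the set of even points of $\prod_jB_j(z)$.
\end{lemma}

\begin{proof}
The first assertion is clear. For the second, it suffices to show that $P(l)\preceq z$ implies $l\in\{0,\dots,5\}^n$. From $p(l)\leq x$ we get $|l|=\sigma(p(l))\leq\sigma((6N-1)\one)=5n<2m$. Hence $\psi(|l|)\geq0$, and so $0\leq x_i-h\leq p(l)_i<6N$ for all $i$. Induction on $i$ gives $0\leq l_i\leq5$.
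\end{proof}

Consider the $k$-dimensional cube $V=\{2,3\}^k\times\{2\}$ and its set $V_0$ of $2^{k-1}$ even points. We attach a direction to each of these points, using its syndrome as in the Hamming code.

\begin{lemma}\label{dir}
There is a map $i\colon V_0\to\{1,\dots,k\}$ with the following properties.
\begin{enumerate}
\item If a face of $V$ has dimension at least two and $i(c)$ is one of its free coordinates for each of its even points $c$, then this face is $V$.
\item There are $c,c'\in V_0$ with $i(c)=i(c')=j$ and $c_j\neq c'_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $\{1,\dots,k\}$ with the field $\mathbb F_k$, and let $\zeta$ generate its multiplicative group. Set $i(c)=\zeta\sum_{j:\,c_j=3}j$.

Take a face as in (1), with set of free coordinates $J$. Let $E\neq0$ be the additive group generated by the differences of elements of $J$. On the even points of the face, the values of $i$ fill a coset of $\zeta E$. Thus $J$ contains a coset of $\zeta E$ and is contained in a coset of $E$. It follows that $\zeta E=E$, so $E=\mathbb F_k$ and $|J|=k$.

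For (2), take $c=(2,\dots,2,2)$ and $c'=(3,\dots,3,2)$. Both are even, and $i(c)=i(c')=0$ since the elements of $\mathbb F_k$ have sum zero.
\end{proof}

For $c\in V_0$ and $i=i(c)$, let $\Phi_c$ be the facet of $P(c)+C$ defined by
\[
x_i=2N+h\ \text{ if }c_i=2,\qquad\qquad x_i=3N\ \text{ if }c_i=3.
\]
Let $T_c$ be the point of $\Phi_c$ of height $2N-2$ with $x_j=Nc_j+N-1$ for $j\neq i$. Put
\[
Y_c=\cB\cap(T_c-C),\qquad\cB'=\cB\setminus\bigcup_{c\in V_0}(Y_c+L).
\]
Observe that $P(c),T_c\in Y_c$ and that $\cB'+C\subseteq\cB'$.

\begin{lemma}\label{Y}
If $z\in Y_c$, then $\Sigma(z)=\{c\}$ and $z\in\Phi_c$. Conversely, if $z\in\Phi_c$ and $B_j(z)=\{c_j\}$ for all $j\neq i(c)$, then $z\in Y_c$.
\end{lemma}

\begin{proof}
The point $T_c$ is in $U$. We have $B_{i(c)}(T_c)=\{2,3\}$, and $B_j(T_c)=\{c_j\}$ for $j\neq i(c)$. So $\Sigma(T_c)=\{c\}$ by Lemma \ref{local}. If $z\in Y_c$, then $\Sigma(z)$ is a non-empty subset of $\Sigma(T_c)$. Hence $P(c)\preceq z\preceq T_c$, and $z$ lies on the facet $\Phi_c$.

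Conversely, $B_j(z)=\{c_j\}$ implies $0\leq Nc_j+N-1-x_j\leq2N-2-h$. In the coordinate $i(c)$, the difference $T_c-z$ has entry $0$ or $2N-2-h$. Thus $T_c-z\in C$.
\end{proof}

Let $\Theta$ be the set of all translates by $L$ of the following points:
\begin{itemize}
\item $P(l)$, for $l\in D\setminus(V_0+mD)$;
\item $P(c)+(\epsilon,1)$, for $c\in V_0$ and $\epsilon\in\{0,1\}^n$, provided that this point is not in $\Phi_c$.
\end{itemize}
Modulo $L$, the size of $\Theta$ is bounded independently of $N$. In contrast, the segment
\[
X=\{((3N,\dots,3N,t),N)\ ;\ 2N<t<3N\}
\]
has $N-1$ points, and they have distinct images under $v$.

\begin{proposition}\label{segment}
The set $\cB'$ is the disjoint union of $\Theta+C$ and $X+L$. Every $z\in X$ is minimal in $\cB'$ with respect to $\preceq$, and $\Sigma(z)=V_0$.
\end{proposition}

\begin{proof}
Distinct points of $\{0,\dots,5\}^n$ are not congruent modulo $mD$. With Lemma \ref{Y}, this gives $\Theta\subseteq\cB'$, and so $\Theta+C\subseteq\cB'$.

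By Lemma \ref{local}, a point $z\in X$ has $\Sigma(z)=V_0$. Hence $z\in\cB'$ by Lemma \ref{Y}. It also lies on every facet $\Phi_c$, so it is not in $\Theta+C$.

Conversely, let $z=(x,h)\in\cB'\setminus(\Theta+C)$. Then $\Sigma(z)\subseteq V_0+mD$, and after a translation by $L$ we may assume that $\Sigma(z)$ contains some $c\in V_0$. Moreover,
\begin{equation}\label{facets}
z\in\Phi_{c'}\quad\text{for all }c'\in\Sigma(z)\cap V_0,
\end{equation}
since otherwise $z$ would lie above a point of the second kind in $\Theta$.

Suppose that $h\geq2N$, and choose $z'$ of height $2N$ with $P(c)\preceq z'\preceq z$. Then $z'\in U$ and every $B_j(z')$ has at least two elements. So $\Sigma(z')$ contains a point of $\{0,\dots,5\}^n$ whose last coordinate is not $2$. This contradicts $\Sigma(z)\subseteq V_0+mD$. Therefore $h<2N$, so $z\in U$ and $\Sigma(z)\subseteq V_0$.

Since $z\notin Y_c$, Lemma \ref{Y} gives $|B_j(z)|\geq2$ for some $j\neq i(c)$. In particular $h\geq N$. Now \eqref{facets} gives $\{2,3\}\subseteq B_{i(c')}(z)$ for every $c'\in\Sigma(z)$. Thus the box $\prod_jB_j(z)$ has at least two non-trivial sides, and each element of each $B_j(z)$ is a coordinate of one of its even points. Hence this box is a face of $V$, and it equals $V$ by Lemma \ref{dir}(1). By Lemma \ref{dir}(2) and \eqref{facets}, some coordinate of $x$ equals both $2N+h$ and $3N$. So $h=N$, and $\prod_jB_j(z)=V$ means that $z\in X$.

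Finally, let $z\in X$ and $z'\in\cB'$ with $z'\preceq z$. Then $z'\notin\Theta+C$, so $z'\in X+P(ml')$ for some $l'\in D$. From $V_0+ml'=\Sigma(z')\subseteq V_0$ we get $l'=0$. Thus $z'$ and $z$ have the same height, and they are equal.
\end{proof}

\section{Nearly Gorenstein semigroups with large type}

We keep the notation of Section 3. We first build $d$ symmetric numerical semigroups with the same Frobenius number, in such a way that the segment $X$ gives new generators only when all of them are intersected. The way in which they are assembled from an ideal and its dual is modelled on the numerical duplication of \cite{DS}.

Partition $V_0$ into non-empty sets $V_1,\dots,V_d$, and put
\[
I=v(\cB),\qquad Z_j=\bigcup_{c\in V_j}v(Y_c),\qquad I_j=I\setminus Z_j.
\]
The sets $Z_j$ are pairwise disjoint by Lemma \ref{Y}. Moreover, $I_j+H\subseteq I_j$ and $\bigcap_jI_j=v(\cB')$. For $E\subseteq\ZZ$, write $E^*=\{u\ ;\ -u\notin E\}$. Proposition \ref{partition} gives
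\begin{equation}\label{duals}
I^*=\bigcup_{l\text{ odd}}(-v(W(l))+H),\qquad
I_j^*=I^*\cup(-Z_j)=I^*\cup\bigcup_{c\in V_j}(-v(T_c)+H).
\end{equation}
The values $v(P(l))$ and $v(W(l))$ depend only on $l$ modulo $mD$, and there are $m^n$ even and $m^n$ odd classes. In particular, $I_j$ and $I_j^*$ are bounded below and contain all large integers.

Let $\chi\colon\ZZ\to\ZZ/q\ZZ$ be the homomorphism with $\chi(8)=1$. By Lemma \ref{v},
\begin{equation}\label{chi}
\chi(4v(x,h))=h\qquad\text{and}\qquad\chi(F_0)=0.
\end{equation}
Choose integers $b$ and $b'$ such that
\[
b\equiv1,\quad b'\equiv2\pmod4,\qquad\chi(b)=-2,\quad\chi(b')=1,\qquad|b-b'|<4q.
\]
They will be taken large with respect to all the previous data. Put $F=b+b'$, so that $\chi(F)=-1$, and define
\[
H_j=4H\ \cup\ (b+4I_j)\ \cup\ (b'+4I_j^*)\ \cup\ (F-4F_0+4H).
\]
Here $4E=\{4u\ ;\ u\in E\}$. The four parts lie in the classes $0,1,2,3$ modulo $4$.

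\begin{lemma}\label{sym}
If $b$ is large, then $H_j$ is a numerical semigroup, and $u\in H_j$ if and only if $F-u\notin H_j$.
\end{lemma}

\begin{proof}
The equivalence follows from Lemma \ref{v} for the classes $0$ and $3$, and from the definition of $I_j^*$ for the classes $1$ and $2$. For large $b$ we have $H_j\subseteq\NN$, so $H_j$ contains all the integers greater than $F$.

Each part is stable under adding $4H$. A sum of two elements of the same middle part is at least $2b$ minus a constant. It lies in the class $2$ or $0$, so it belongs to $H_j$ for large $b$. The sum of an element of the last part and an element outside $4H$ exceeds $F$. Finally, let $u\in I_j$ and $u'\in I_j^*$. Then $-u-u'\notin H$, for otherwise $-u'\in I_j$. Hence $F_0+u+u'\in H$, and $F+4(u+u')$ lies in the last part.
\end{proof}

Choose $w>F$ with $\chi(w)=d$. From now on $\one$ and $e_j$ denote vectors of $\ZZ^d$. On the group $G'=\ZZ\one+w\ZZ^d$ define
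\[
\deg(u\one+w\kappa)=\chi(u)+|\kappa|\in\ZZ/q\ZZ.
\]
This is well defined because $\chi(w)=d$. Set
\[
S'=G'\cap(H_1\times\dots\times H_d),\qquad S'_t=\{s\in S'\ ;\ \deg s=t\},\qquad S=S'_0.
\]
We need two finite subsets of $S'$:
\[
\Delta=\{we_1,\dots,we_d\}\cup\{4v(\epsilon,1)\one\ ;\ \epsilon\in\{0,1\}^n\},\qquad
\Xi=\{(b+4v(z))\one\ ;\ z\in X\}.
\]
By \eqref{chi}, $\Delta\subseteq S'_1$ and $\Xi\subseteq S'_{-1}$. Moreover, $|\Xi|=N-1$.

\begin{lemma}\label{gens}
There is a set $\cG\subseteq S'$ with at most $3m^n$ elements such that $S'\setminus\Xi\subseteq\cG+\langle\Delta\rangle$, and such that every non-zero element of $\cG$ has non-zero degree.
\end{lemma}

\begin{proof}
For $\gamma\in\bigcup_jH_j$, put $\widehat\gamma=\gamma\one+w\sum_{j:\,\gamma\notin H_j}e_j$. This is in $S'$ because $w>F$. Let $\cG$ consist of the elements $\widehat\gamma$ for $\gamma$ in the following table.
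\[
\begin{array}{l|l|l}
\gamma&\text{indices $j$ with }\gamma\in H_j&\deg\widehat\gamma\\ \hline
0&\text{all}&0\\
b+4v(z),\ z\in\Theta&\text{all}&-2\text{ or }-1\\
b+4v(P(c)),\ c\in V_i&j\neq i&-1\\
b'-4v(W(l)),\ l\text{ odd}&\text{all}&1\\
b'-4v(T_c),\ c\in V_i&j=i&d\\
F-4F_0&\text{all}&-1
\end{array}
\]
The degrees follow from \eqref{chi}. Indeed, the heights of $P(l)$, $W(l)$, and $T_c$ are divisible by $q$, while those of the points of $\Theta$ are congruent to $0$ or $1$. By the choice of $q$, only the first degree is zero. We also have $|\cG|\leq2+2m^n+2^{k-1}(2^n+1)\leq3m^n$.

Let $s\in S'\setminus\Xi$. Write $s=u\one+w\kappa$, where $\kappa\in\NN^d$ and $J=\{j\ ;\ \kappa_j=0\}$ is not empty. Then $u\in\bigcap_{j\in J}H_j$. It suffices to find $\gamma$ in the table with $\gamma\in\bigcap_{j\in J}H_j$ and $u-\gamma\in4H$, because then $s-\widehat\gamma\in\langle\Delta\rangle$. If $u\equiv0$ or $3\pmod4$, we use the first or the last row.

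Let $u=b+4v(z)$ with $z\in\cB$. By Proposition \ref{segment}, we may assume that $z$ lies in $\Theta+C$, in some $Y_c$, or in $X$. In the first case we use the second row. If $z\in Y_c$ with $c\in V_i$, then $i\notin J$ and we use $\gamma=b+4v(P(c))$. If $z\in X$, there is an index $i\notin J$, because $s\notin\Xi$. Since $\Sigma(z)=V_0$, we can again use $\gamma=b+4v(P(c))$, for any $c\in V_i$.

Let $u=b'+4u'$. If $u'\in I^*$, we use the fourth row and \eqref{duals}. Otherwise $-u'\in Z_j$ for all $j\in J$. Then $J$ has only one element, and we use the fifth row.
\end{proof}

We are ready for the second main result. The argument for the trace is the one used for Veronese subalgebras in \cite[Theorem 4.6]{HHS}.

\begin{theorem}\label{large}
The semigroup $S$ is a nearly Gorenstein simplicial affine semigroup of dimension $d$, with
\[
\edim(S)\leq3m^n(2^n+d)^q\qquad\text{and}\qquad\typ(S)\geq N-1.
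\]
Consequently, for every $d\geq2$ there is an integer $r$ such that the nearly Gorenstein simplicial affine semigroups of dimension $d$ and codimension $r$ have unbounded type.
\end{theorem}

\begin{proof}
Let $0\neq s\in S$. As $S\cap\Xi=\emptyset$, Lemma \ref{gens} gives
\begin{equation}\label{dec}
s=g+\delta_1+\dots+\delta_t\qquad\text{with }g\in\cG\text{ and }\delta_1,\dots,\delta_t\in\Delta.
\end{equation}
Here $t\geq1$, because $g$ is zero or has non-zero degree. Any sum of $q$ elements of $\Delta$ is in $S$, so $t\leq q$ if $s$ is a minimal generator. In that case $t$ is determined by $\deg g$. This proves that $S$ is finitely generated and gives the bound on $\edim(S)$.

The elements of $G'$ on the $j$-th axis are the multiples of $we_j$. Hence $S$ is simplicial, with extremal generators $a_j=qwe_j$. Its group is $G=\{x\in G'\ ;\ \deg x=0\}$, since $S$ contains all the elements of $G$ with large coordinates. Membership in $S$ is decided inside $G$ one coordinate at a time, and $qw\in H_j$ for all $j$. Therefore each coset of $\sum_j\ZZ a_j$ in $G$ meets $S$ in a translate of $\sum_j\NN a_j$, and $\KK[S]$ is Cohen-Macaulay.

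In the notation of \eqref{omega}, we have $G_j=\{x\in G\ ;\ x_j\in H_j\}$. By Lemma \ref{sym} and the equality $\deg(F\one)=-1$,
\[
\omega_S=\{x\in G\ ;\ x_j+F\in H_j\text{ for all }j\}=S'_{-1}-F\one.
\]
So $S'_1+F\one\subseteq\omega_S^{-1}$, and $S'_1+S'_{-1}\subseteq\omega_S+\omega_S^{-1}$. By \eqref{dec},
\begin{equation}\label{last}
S\setminus\{0\}\subseteq\Delta+S'_{-1}\subseteq S'_1+S'_{-1}.
\end{equation}
Thus $S$ is nearly Gorenstein.

It remains to show that each $\xi=(b+4v(z))\one\in\Xi$ is a minimal generator of the $S$-ideal $S'_{-1}$. By \eqref{last}, it is enough to check that $\xi-\delta\notin S'$ for every $\delta\in\Delta$. If $\delta=we_j$, then $\xi-\delta$ has a negative coordinate, since $b+4v(z)<F<w$ for large $b'$. If $\delta=4v(\epsilon,1)\one$ and $\xi-\delta\in S'$, then $v(z-(\epsilon,1))\in\bigcap_jI_j=v(\cB')$. This gives $z-(\epsilon,1)\in\cB'$, contrary to Proposition \ref{segment}. Hence $\typ(S)\geq|\Xi|=N-1$.

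Finally, $m$, $n$, and $q$ depend only on $d$, whereas $N$ can be arbitrarily large. So some codimension occurs for infinitely many values of $N$.
\end{proof}

\begin{remark}
For $d\geq2$, let $\rho(d)$ be the least codimension in which the type of nearly Gorenstein simplicial affine semigroups of dimension $d$ is unbounded. It is finite by Theorem \ref{large}. Since $n$, $m$, and $q$ can be chosen of order $\log d$, our results give
\[
\binom{d+1}{2}\leq\rho(d)\leq d^{\,O(\log d)}\qquad\text{for }d\geq4.
\]
We also have $\rho(3)\geq5$ by Theorem \ref{small}, while $\rho(2)\geq4$ by \cite{JSZ}. We made no attempt to optimize the construction, and we do not know whether $\rho(d)$ grows quadratically.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CS} A. Caminata, F. Strazzanti, \emph{Nearly Gorenstein cyclic quotient singularities}, arXiv:2006.03457.

\bibitem{DS} M. D'Anna, F. Strazzanti, \emph{The numerical duplication of a numerical semigroup}, Semigroup Forum \textbf{87} (2013), 149--160.

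\bibitem{GSW} S. Goto, N. Suzuki, K. Watanabe, \emph{On affine semigroup rings}, Japan. J. Math. \textbf{2} (1976), 1--12.

\bibitem{HHS} J. Herzog, T. Hibi, D. I. Stamate, \emph{The trace of the canonical module}, Israel J. Math. \textbf{233} (2019), 133--165.

\bibitem{JSZ} R. Jafari, F. Strazzanti, S. Zarzuela Armengou, \emph{On nearly Gorenstein affine semigroups}, arXiv:2411.12081.

\bibitem{MO} S. Miyashita, T. Ozaki, \emph{Higher-dimensional Teter rings via the canonical trace}, arXiv:2512.06761.

\bibitem{MS1} A. Moscariello, F. Strazzanti, \emph{Nearly Gorenstein vs almost Gorenstein affine monomial curves}, arXiv:2003.05391.

\bibitem{MS2} A. Moscariello, F. Strazzanti, \emph{Nearly Gorenstein numerical semigroups with five generators have bounded type}, arXiv:2501.08260.

\bibitem{RG} J. C. Rosales, P. A. Garc\'ia-S\'anchez, \emph{On Cohen-Macaulay and Gorenstein simplicial affine semigroups}, Proc. Edinburgh Math. Soc. \textbf{41} (1998), 517--537.

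\bibitem{St} D. I. Stamate, \emph{Betti numbers for numerical semigroup rings}, in: Multigraded Algebra and Applications, Springer Proc. Math. Stat. \textbf{238} (2018), 133--157.

\end{thebibliography}

\end{document}
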